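\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Cantor sets with a fixed translation]{Middle-$\alpha$ Cantor sets with a fixed translation:\\ a short proof and the exceptional translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\la$ be the middle-$(1-2\la)$ Cantor set, and for $t\in(0,1)\setminus\{1/3\}$ let $\La(t)$ consist of those $\la\in(0,1/3]$ for which $C_\la$ meets $C_\la+t$. A theorem of Huang and Kong states that $\La(t)$ is a Lebesgue null Cantor set of Hausdorff dimension one, with local dimension $\log3/(-\log\la)$ at each of its points $\la$. We show that this statement fails for an explicit countable set of translations, and we give a short proof of it for all the others. For an exceptional $t$ the set $\La(t)$ has exactly one isolated point, and the local dimension formula holds at all its other points. Full dimension is lost only for $t=1/9$, where the dimension is $\log3/\log6$. The same argument gives the dimensions of the level sets in $\La(t)$ determined by the dimension of $C_\la\cap(C_\la+t)$.
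\end{abstract}

\maketitle

\section{Introduction}

Whether two Cantor sets on the line meet is a question that arises both for homoclinic bifurcations \cite{MY} and for continued fractions \cite{Hall}. The basic example is a middle-$\alpha$ Cantor set and one of its translates. Kraft \cite{Kraft} described when they have a single common point, Li and Xiao \cite{LX} found the dimensions of their intersection for $\alpha\ge1/3$, and Baker and Kong \cite{BK} studied the range $\alpha<1/3$. In these works the translation is the main variable. Huang and Kong \cite{HK} fixed the translation and varied the Cantor set. Our purpose is to simplify the proofs of their two theorems, and to correct the statements.

For $\la\in(0,1/3]$ and $a=(a_n)\in\Om:=\set{-1,0,1}^\N$ put
\[
f_a(\la):=(1-\la)\sum_{n=1}^\f a_n\la^{n-1}.
\]
The middle-$(1-2\la)$ Cantor set is $C_\la=\{f_a(\la):a\in\{0,1\}^\N\}$, and its difference set is $E_\la:=C_\la-C_\la=\set{f_a(\la):a\in\Om}$. If $f_a(\la)=t$, we call $a$ a \emph{coding} of $t$ in base $\la$. We study the set
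\[
\La(t):=\set{\la\in(0,1/3]:C_\la\cap(C_\la+t)\ne\emptyset}=\set{\la\in(0,1/3]:t\in E_\la}.
\]

According to \cite[Theorem 1.1]{HK}, for every $t\in(0,1)\setminus\{1/3\}$ this set has Hausdorff dimension one and is a \emph{topological Cantor set}, that is, non-empty, compact, perfect and nowhere dense. This cannot be proved as it stands. The four intervals in the second step of the construction of $C_\la$ have length $\la^2$ and are at least $\la-2\la^2$ apart, while
\begin{equation}\label{eq:ninth}
\la^2<\frac19<\la-2\la^2\qquad\text{for all }\la\in\Big(\frac16,\frac13\Big).
\end{equation}
So $\La(1/9)$ misses $(1/6,1/3)$, and $1/3$ is an isolated point of it. To describe the other exceptions, order $\Om$ lexicographically and let
\[
\A:=\set{a\in\Om:01(-1)^\f\lle a\prec01(-1)0^\f},\qquad
\T:=\Big\{\max_{(0,1/3]}f_a:a\in\A\text{ ends with }1^\f\Big\}.
\]
We will see that $\T$ is a countably infinite subset of $(1/8,4/27)$. For example, $a=01(-1)(-1)1^\f$ gives $f_a(\la)=\la-2\la^2+2\la^4$, whose maximum $(5\sqrt5-9)/16\in\T$ is attained at $\la=(\sqrt5-1)/4$.

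\begin{theorem}\label{th:main}
Let $t\in(0,1)\setminus\{1/3\}$.
\begin{enumerate}[{\rm(i)}]
\item $\La(t)$ is compact and nowhere dense, with least element $\min\{t,\frac{1-t}2\}$ and greatest element $1/3$. If $t\notin\T\cup\{1/9\}$, it is a topological Cantor set. Otherwise it has exactly one isolated point.
\item $\La(t)$ has zero Lebesgue measure. Its Hausdorff dimension is $1$ if $t\ne1/9$, and $\log3/\log6$ if $t=1/9$.
\item At every non-isolated point $\la$ of $\La(t)$,
\[
\lim_{\de\to0^+}\dim_H\big(\La(t)\cap(\la-\de,\la+\de)\big)=\frac{\log3}{-\log\la}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $t\notin\T\cup\{1/9\}$ this is exactly \cite[Theorem 1.1]{HK}. For the remaining $t$ we retain every assertion of that theorem which is true: note that the limit in (iii) is $0$ at an isolated point.
\end{remark}

The second theorem of \cite{HK} concerns the size of $K_{\la,t}:=C_\la\cap(C_\la+t)$. Let $Z_n(a)$ count the zeros among $a_1,\dots,a_n$. Li and Xiao \cite[Theorem 3.4]{LX} proved that if $\la<1/3$ and $t=f_a(\la)$, then
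\begin{equation}\label{eq:LX}
\dim_HK_{\la,t}=\frac{\log2}{-\log\la}\liminf_{n\to\f}\frac{Z_n(a)}n,\qquad
\dim_PK_{\la,t}=\frac{\log2}{-\log\la}\limsup_{n\to\f}\frac{Z_n(a)}n.
\end{equation}
For $\beta\in[0,1]$ let $h(\beta):=-\beta\log\beta-(1-\beta)\log\frac{1-\beta}2$, where $0\log0=0$, and define
\begin{align*}
\La_\beta(t)&:=\Big\{\la\in\La(t):\dim_HK_{\la,t}=\dim_PK_{\la,t}=\beta\frac{\log2}{-\log\la}\Big\},\\
\La_{not}(t)&:=\set{\la\in\La(t):\dim_HK_{\la,t}\ne\dim_PK_{\la,t}}.
\end{align*}

\begin{theorem}\label{th:level}
Let $t\in(0,1)\setminus\{1/3\}$ and $\beta\in[0,1]$. Every non-isolated point of $\La(t)$ lies in the closure of $\La_\beta(t)$ and in the closure of $\La_{not}(t)$. If $t\ne1/9$, then
\[
\dim_H\La_{not}(t)=1\quad\text{and}\quad\dim_H\La_\beta(t)=\dim_P\La_\beta(t)=\frac{h(\beta)}{\log3}.
\]
If $t=1/9$, both values are multiplied by $\log3/\log6$.
\end{theorem}

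\begin{remark}
For $t\notin\T\cup\{1/9\}$ all these sets are therefore dense in $\La(t)$, and we recover \cite[Theorem 1.3]{HK}. For the remaining $t$ they cannot all be dense, because they are pairwise disjoint and $\La(t)$ has an isolated point.
\end{remark}

The only earlier proof known to us is that of \cite{HK}. It builds on the method of Jiang, Kong and Li \cite{JKL} and of Jiang, Kong, Li and Wang \cite{JKLW}, who treated families in which the coding of a point is a monotone function of the base; see also Meng \cite{Meng}. Huang and Kong first show that the coding of $t$ is piecewise monotone in $\la$, separating cases at $t=1/9$, $1/8$, $4/27$ and $1/3$. They then prove upper bounds case by case. For the lower bounds they construct subsets with restricted digits, separately for $\La(t)$, $\La_{not}(t)$ and $\La_\beta(t)$.

We need neither the piecewise monotonicity nor the special subsets, and our estimates involve no case distinction on $t$. We discard $1/3$ and at most one other parameter, at which the graph of some $f_a$ is tangent to the level $t$. Near each remaining parameter the mean value theorem gives a two-sided H\"older estimate for the coding, and the intermediate value theorem shows that a whole cylinder of codings occurs. Hence the dimension of \emph{any} set of sequences defined by a condition on the tail passes to the parameter space, and all the formulae above are instances of Proposition \ref{prop:tail}. The idea of carrying dimension to a parameter space by a H\"older correspondence is familiar from Shishikura's work on the Mandelbrot set \cite{Shi}, and the treatment of a bad parameter through nearby good ones appears in \cite{JKLW}. No result of these papers is assumed, and \eqref{eq:LX} is used only for Theorem \ref{th:level}.

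Section \ref{sec:prelim} contains the local description of the coding. In Section \ref{sec:topology} we find the isolated points of $\La(t)$. Theorems \ref{th:main} and \ref{th:level} are proved in Sections \ref{sec:main} and \ref{sec:level}.

\section{Preliminaries}\label{sec:prelim}

From now on $t\in(0,1)\setminus\{1/3\}$ is fixed and $\La=\La(t)$. For a finite word $w$, the \emph{cylinder} $[w]$ is the set of sequences in $\Om$ beginning with $w$. Let $|a\wedge b|\in\{0,1,\dots,\f\}$ be the length of the longest common prefix of $a$ and $b$. We give $\Om$ the metric $\rho(a,b)=e^{-|a\wedge b|}$, which makes it compact.

The symbol $\dim$ stands for either $\dim_H$ or $\dim_P$. Both are monotone and countably stable, and vanish on finite sets. A map which is H\"older with exponent $\theta>0$ multiplies them by at most $1/\theta$ (cf.~\cite{Fal}).

Write $f_a=\sum_na_nu_n$ with $u_n(\la)=\la^{n-1}-\la^n$, so that $\sum_{n>k}u_n=\la^k$. On $(0,1/3]$ we have $u_1'=-1$, $u_2''=-2$ and
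\[
u_n'=\la^{n-2}(n-1-n\la)>0\quad(n\ge2),\qquad u_n''=(n-1)\la^{n-3}(n-2-n\la)\ge0\quad(n\ge3).
\]
Since $\sum_{n\ge2}u_n'=1$ and $\sum_{n\ge3}u_n''=2$, it follows that
\begin{equation}\label{eq:der}
|f_a'|\le2,\qquad|f_a''|\le4,\qquad\text{and}\qquad f_a'<0\ \text{ if }a\in[1]\setminus\{1^\f\}.
\end{equation}
By uniform convergence, $f_a(\la)$ and $f_a'(\la)$ are jointly continuous in $(a,\la)$. If $a\prec b$ and $n=|a\wedge b|$, then $u_{n+1}-2\sum_{m>n+1}u_m\le f_b-f_a\le2\sum_{m>n}u_m$, that is,
\begin{equation}\label{eq:sep}
(1-3\la)\la^n\le f_b(\la)-f_a(\la)\le2\la^n.
\end{equation}
Thus $f_a(\la)$ increases with $a$, and strictly so if $\la<1/3$. Since $f_{0^\f}=0$ and $f_{1^\f}=1$, every coding $a$ of $t$ satisfies $0^\f\prec a\prec1^\f$. For $\la\in\La\setminus\{1/3\}$ the coding of $t$ in base $\la$ is unique, and we denote it by $\Phi(\la)$. We call such a parameter $\la$ \emph{transversal} if $f'_{\Phi(\la)}(\la)\ne0$, and \emph{tangential} otherwise.

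\begin{proposition}[Key proposition]\label{prop:key}
Let $\la_0$ be transversal, and let $0<p<\la_0<q\le1/3$. Then there is an open interval $J$ with $\la_0\in J\subset(p,q)$ such that
\begin{enumerate}[{\rm(i)}]
\item for every $A\subset\La\cap J$,
\[
\frac{\dim\Phi(A)}{-\log p}\le\dim A\le\frac{\dim\Phi(A)}{-\log q};
\]
\item $\Phi(\La\cap J)$ contains a cylinder.
\end{enumerate}
In particular, $\la_0$ is not isolated in $\La$.
\end{proposition}

\begin{proof}
Let $\la,\mu\in\La\setminus\{1/3\}$, and put $a=\Phi(\la)$, $b=\Phi(\mu)$ and $n=|a\wedge b|$. Since $f_a(\la)=t=f_b(\mu)$, inequality \eqref{eq:sep} at the point $\mu$ reads
\begin{equation}\label{eq:key}
(1-3\mu)\mu^n\le|f_a(\la)-f_a(\mu)|\le2\mu^n,
\end{equation}
where $\mu^\f=0$. The middle term is at most $2|\la-\mu|$. So $n\to\f$ as $\la\to\mu$, which means that $\Phi$ is continuous.

The function $(\la,\xi)\mapsto f'_{\Phi(\la)}(\xi)$ is therefore continuous, and it is non-zero at $(\la_0,\la_0)$. Choose $c>0$ and $J=(r,s)$, with $p<r<\la_0<s<q$, such that $|f'_{\Phi(\la)}(\xi)|\ge c$ for all $\la\in\La\cap J$ and $\xi\in J$. For $\la,\mu\in\La\cap J$ the mean value theorem and \eqref{eq:key} give
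\[
\frac{1-3s}2\,p^n\le|\la-\mu|\le\frac2c\,q^n.
\]
Here $p^n=\rho(a,b)^{-\log p}$ and $q^n=\rho(a,b)^{-\log q}$. So on $\La\cap J$ the map $\Phi$ is injective and H\"older with exponent $1/(-\log p)$, and its inverse is H\"older with exponent $-\log q$. This proves (i).

The function $f_{\Phi(\la_0)}-t$ is strictly monotone on $[r,s]$ and vanishes at $\la_0$, so it has opposite signs at $r$ and $s$. The same is then true of $f_b-t$ for every $b$ in a small cylinder around $\Phi(\la_0)$. For each such $b$ there is $\mu\in J$ with $f_b(\mu)=t$, that is, $\mu\in\La$ and $\Phi(\mu)=b$. This proves (ii). The last assertion follows from (ii), as $p$ and $q$ may be arbitrarily close to $\la_0$.
\end{proof}

Next we show that the proposition applies to all but at most two points of $\La$. The first lemma is a form of \cite[Lemma 2.3]{HK}, with one computation in place of the four cases there. The comparison used in the second also occurs in \cite[Lemma 2.11]{HK}.

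\begin{lemma}\label{lem:max}
Let $0^\f\prec a\prec1^\f$, and suppose that $f_a'(\tau)=0$ for some $\tau\in(0,1/3]$. Then $f_a'>0$ on $(0,\tau)$ and $f_a'<0$ on $(\tau,1/3]$. In particular, $\tau$ is the unique maximum point of $f_a$ on $(0,1/3]$.
\end{lemma}

\begin{proof}
By \eqref{eq:der} the sequence $a$ begins with $0^k1$ for some $k\ge1$. So $f_a=\la^kg$, where $g=f_{a_{k+1}a_{k+2}\ldots}$ satisfies $g\ge1-2\la\ge1/3$ and $g''\le4$. At any zero of $f_a'$ we have $\la g'=-kg$, and hence
\[
\la^{2-k}f_a''=k(k-1)g+2k\la g'+\la^2g''=\la^2g''-k(k+1)g\le\frac49-\frac23<0.
\]
Thus $f_a'$ crosses zero only downwards, and so it does so only once.
\end{proof}

\begin{lemma}\label{lem:one}
There is at most one tangential parameter.
\end{lemma}

\begin{proof}
Suppose that $\la\ne\mu$ are tangential, with codings $a\lle b$ respectively. Then \eqref{eq:sep} and Lemma \ref{lem:max} give $t=f_a(\la)\le f_b(\la)<f_b(\mu)=t$, which is absurd.
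\end{proof}

\section{Topology of $\La(t)$}\label{sec:topology}

By Proposition \ref{prop:key}, only $1/3$ and the tangential parameter can be isolated in $\La$. In this section we decide when they are.

\begin{proposition}\label{prop:top}
\begin{enumerate}[{\rm(i)}]
\item $\La$ is compact, $\min\La=\min\{t,\frac{1-t}2\}$ and $\max\La=1/3$.
\item The point $1/3$ is isolated in $\La$ if and only if $t=1/9$.
\item $\La$ has an isolated point in $(0,1/3)$ if and only if $t\in\T$, and this point is then unique.
\end{enumerate}
\end{proposition}

We first compute the sign of $f_a'(1/3)$, which explains the role of $\A$ (cf.~\cite[Lemma 2.3]{HK}).

\begin{lemma}\label{lem:sign}
Let $0^\f\prec a\prec1^\f$. Then $f_a'(1/3)<0$ if and only if $a\in\A\cup[1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:der} we may assume $a_1=0$. We have $u_n'(1/3)=(2n-3)/3^{n-1}$ and $\sum_{m>n}u_m'(1/3)=n/3^{n-1}$. Therefore
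\[
f_a'(1/3)=\frac{a_2+a_3}3+R,\qquad\text{where }R=\sum_{n\ge4}a_nu_n'(1/3)\text{ and }|R|\le\frac13.
\]
Since $2n-3>n$ for $n\ge4$, we have $R<0$ exactly when $a_4a_5\ldots\prec0^\f$. As $a\succ0^\f$, there are three possibilities. If $a_2+a_3\ge1$, then $f_a'(1/3)\ge0$. If $a_2=a_3=0$, then $f_a'(1/3)=R\ge0$. If $a_2=1$ and $a_3=-1$, then $f_a'(1/3)=R$, which is negative exactly when $a\in\A$.
\end{proof}

For $a\in\A$ we have $f_a(0^+)=0<f_a(1/3)$ and $f_a'(1/3)<0$, so $f_a$ attains its maximum inside $(0,1/3)$. By \eqref{eq:sep} this maximum is strictly increasing in $a\in\A$. Thus $\T$ is countably infinite. Comparison with $f_{01(-1)^\f}=\la-2\la^2$ and $f_{01(-1)0^\f}=\la(1-\la)^2$ shows that $\T\subset(1/8,4/27)$. In particular, $1/9\notin\T$.

\begin{proof}[Proof of Proposition \ref{prop:top}]
Put $m=\min\{t,\frac{1-t}2\}<1/3$. If $f_a(\la)=t$, then $t\le f_{01^\f}(\la)=\la$ or $t\ge f_{1(-1)^\f}(\la)=1-2\la$, according as $a_1\le0$ or $a_1=1$. So $\La\subset[m,1/3]$. One of these two functions equals $t$ at $m$, so $m\in\La$. Also $1/3\in\La$, because $E_{1/3}=[-1,1]$. Finally, $\La$ is a projection of the compact set $\set{(a,\la)\in\Om\times[m,1/3]:f_a(\la)=t}$. This proves (i).

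For $\la<1/3$ the map $a\mapsto f_a(\la)$ is an increasing homeomorphism from $\Om$ onto $E_\la$. Hence $[-1,1]\setminus E_\la$ is the disjoint union of the gaps $(f_a(\la),f_b(\la))$, where $a\prec b$ runs over the pairs of consecutive sequences,
\begin{equation}\label{eq:pair}
a=w\,i\,1^\f,\qquad b=w\,(i+1)\,(-1)^\f\qquad(w\text{ a word},\ i\in\{-1,0\}).
\end{equation}
For such a pair equality holds on the left of \eqref{eq:sep}, so $f_a(1/3)=f_b(1/3)$.

If $t=1/9$, then $1/3$ is isolated by \eqref{eq:ninth}. If $t\in\T$, then $t=\max f_a=f_a(\tau)$ for some pair \eqref{eq:pair} with $a\in\A$ and some $\tau<1/3$. By Lemma \ref{lem:max} and the inequality $f_b(\tau)>t$, we have $f_a<t<f_b$ on a punctured neighbourhood of $\tau$. So $\tau$ is isolated in $\La$.

Conversely, let $\tau$ be isolated in $\La$. Then some interval $(\tau-\de,\tau)$ is covered by the disjoint open sets $\set{\la\in(0,1/3):f_a(\la)<t<f_b(\la)}$, indexed by the pairs \eqref{eq:pair}. By connectedness there is a single pair with
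\begin{equation}\label{eq:trap}
f_a<t<f_b\quad\text{on }(\tau-\de,\tau).
\end{equation}
In particular $t\ne\max f_b$, so Lemma \ref{lem:max} shows that
\begin{equation}\label{eq:notmax}
f_b(\tau)=t\quad\Longrightarrow\quad f_b'(\tau)\ne0.
\end{equation}

Case I: $\tau=1/3$. Then $f_a(1/3)=f_b(1/3)=t$, and \eqref{eq:trap} and \eqref{eq:notmax} give $f_a'(1/3)\ge0>f_b'(1/3)$. By Lemma \ref{lem:sign}, $b$ lies in one of the order intervals $\A$ and $[1]$, while its immediate predecessor $a$ lies in neither. So $b$ is the least element of one of them, namely $01(-1)^\f$ or $1(-1)^\f$. These give $t=1/9$ and the excluded value $t=1/3$. This proves (ii).

Case II: $\tau<1/3$. Then $\tau$ is tangential by Proposition \ref{prop:key}, and so it is unique by Lemma \ref{lem:one}. By \eqref{eq:trap} we have $f_a(\tau)\le t\le f_b(\tau)$, so $\Phi(\tau)$ is $a$ or $b$, and \eqref{eq:notmax} rules out $b$. Now Lemma \ref{lem:max} gives $t=\max f_a$ and $f_a'(1/3)<0$. Since $a\notin[1]$ by \eqref{eq:der}, Lemma \ref{lem:sign} yields $a\in\A$. Hence $t\in\T$, which proves (iii).
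\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In this section we prove one dimension formula which covers both theorems. Call a non-empty set $X\subset\Om$ a \emph{tail set} if changing finitely many digits of a sequence in $X$ always gives a sequence in $X$. The $3^n$ sets $X\cap[w]$, with $w$ of length $n$, are then isometric to each other and cover $X$. Hence
\begin{equation}\label{eq:tail}
X\cap[w]\ne\emptyset\quad\text{and}\quad\dim(X\cap[w])=\dim X\qquad\text{for every word }w.
\end{equation}

\begin{proposition}\label{prop:tail}
Let $X$ be a tail set. Then every non-isolated point $\la$ of $\La$ lies in the closure of $\Phi^{-1}(X)$, and
\begin{equation}\label{eq:local}
\lim_{\de\to0^+}\dim\big(\Phi^{-1}(X)\cap(\la-\de,\la+\de)\big)=\frac{\dim X}{-\log\la}.
\end{equation}
Furthermore, $\dim\Phi^{-1}(X)$ equals $\dim X/\log3$ if $t\ne1/9$, and $\dim X/\log6$ if $t=1/9$.
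\end{proposition}

\begin{proof}
Let $0<q\le1/3$. The transversal parameters in $(0,q)$ are covered by countably many of the intervals $J\subset(0,q)$ from Proposition \ref{prop:key}. By Lemma \ref{lem:one} these intervals omit at most one point of $\La\cap(0,q)$. So Proposition \ref{prop:key}(i) and countable stability give
\begin{equation}\label{eq:upper}
\dim\big(\Phi^{-1}(X)\cap(0,q)\big)\le\frac{\dim X}{-\log q}.
\end{equation}

Let $\la$ be non-isolated and $0<\de<\la$. Put $p=\la-\de$ and $q=\min\{\la+\de,1/3\}$. The set $\La\cap(p,q)$ is infinite, so it contains a transversal parameter. For the corresponding interval $J\subset(p,q)$, Proposition \ref{prop:key}(ii) shows that the image of $\Phi^{-1}(X)\cap J$ under $\Phi$ contains $X\cap[w]$ for some $w$. By \eqref{eq:tail} the set $\Phi^{-1}(X)\cap J$ is non-empty, and by Proposition \ref{prop:key}(i), \eqref{eq:tail} and \eqref{eq:upper},
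\[
\frac{\dim X}{-\log p}\le\dim\big(\Phi^{-1}(X)\cap(\la-\de,\la+\de)\big)\le\frac{\dim X}{-\log q}.
\]
Letting $\de\to0^+$ proves the assertion on the closure, and \eqref{eq:local}.

If $t\ne1/9$, then $1/3$ is non-isolated by Proposition \ref{prop:top}(ii), and the last assertion follows from \eqref{eq:local} and \eqref{eq:upper} with $\la=q=1/3$. If $t=1/9$, then $\Phi^{-1}(X)\subset(0,1/6]$ by \eqref{eq:ninth}. At $\la=1/6$ the function $f_{01(-1)^\f}=\la-2\la^2$ has value $1/9$ and derivative $1/3$. So $1/6$ is transversal, hence non-isolated, and we take $\la=q=1/6$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $X=\Om$, so that $\dim X=\log3$ and $\Phi^{-1}(X)=\La\setminus\{1/3\}$. Proposition \ref{prop:tail} gives (iii) and the dimensions in (ii). By \eqref{eq:upper} we have $\dim_H(\La\cap(0,q))<1$ for every $q<1/3$. Hence $\La$ has zero Lebesgue measure, and in particular it has empty interior. The rest of (i) is Proposition \ref{prop:top}.
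\end{proof}

\section{Proof of Theorem \ref{th:level}}\label{sec:level}

In this section we apply Proposition \ref{prop:tail} to the tail sets
\[
\Om_\beta:=\set{a\in\Om:Z_n(a)/n\to\beta},\qquad\Om_{not}:=\set{a\in\Om:Z_n(a)/n\text{ does not converge}}.
\]
Their dimensions are classical, going back to Eggleston \cite{Egg} and to Barreira and Schmeling \cite{BS}. We include the usual argument.

\begin{lemma}\label{lem:symbolic}
$\dim_H\Om_\beta=\dim_P\Om_\beta=h(\beta)$ for all $\beta\in[0,1]$, and $\dim_H\Om_{not}=\log3$.
\end{lemma}

\begin{proof}
For a Borel probability measure $\nu$ on $\Om$ put $d_n(a)=-\frac1n\log\nu([a_1\dots a_n])$. As the balls of $\Om$ are its cylinders, Billingsley's lemma and its packing analogue (cf.~\cite[Proposition 2.3]{Fal}) say the following for a Borel set $X$. If $\nu(X)=1$ and $\liminf d_n\ge s$ almost everywhere, then $\dim_HX\ge s$. If $\limsup d_n\le s$ everywhere on $X$, then $\dim_PX\le s$.

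Let $P_\ga$ be the law giving the digits $-1,0,1$ the probabilities $\frac{1-\ga}2,\ga,\frac{1-\ga}2$. For $\nu=P_\beta^\N$ the strong law of large numbers gives $\nu(\Om_\beta)=1$ and $d_n\to h(\beta)$ almost everywhere. So $\dim_H\Om_\beta\ge h(\beta)$. For $\nu=P_\ga^\N$ with $0<\ga<1$, we have $d_n\to-\beta\log\ga-(1-\beta)\log\frac{1-\ga}2$ everywhere on $\Om_\beta$. Letting $\ga\to\beta$ gives $\dim_P\Om_\beta\le h(\beta)$. Since $\dim_H\le\dim_P$, the first assertion follows.

Now let $0<\varepsilon<1/3$. Under $\nu$ let the digits be independent, the $n$th having law $P_{1/3+(-1)^k\varepsilon}$ when $k!\le n<(k+1)!$. The mean of $Z_n/n$ has both $1/3-\varepsilon$ and $1/3+\varepsilon$ as limit points, so $\nu(\Om_{not})=1$ by the strong law for bounded independent variables. Every digit has probability at most $1/3+\varepsilon$, whence $d_n\ge-\log(1/3+\varepsilon)$. Letting $\varepsilon\to0$ gives $\dim_H\Om_{not}\ge\log3=\dim_H\Om$.
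\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
By \eqref{eq:LX} we have $\La_\beta(t)\setminus\{1/3\}=\Phi^{-1}(\Om_\beta)$ and $\La_{not}(t)\setminus\{1/3\}=\Phi^{-1}(\Om_{not})$. The theorem now follows from Proposition \ref{prop:tail} and Lemma \ref{lem:symbolic}.
\end{proof}

\end{document}
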